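\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Clusters over Cross-Sections:\\
Matching Upper Bounds in Dimensions 38 to 43}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Dorofeev, Sun and Wang recently constructed record sphere packings in
  dimensions $38$ to $43$. We show that each of their six densities is the
  exact maximum of a natural class of packings. In dimensions $40$ to $43$ the
  class consists of all antipode packings with at most seven translates, over
  any cross-section of any extremal even unimodular lattice of rank $48$. The
  optimal section is unique in each of these dimensions.

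  We also prove that their $40$-dimensional density is optimal among all even
  periodic packings of level $3$ and minimum $6$, and that their densities in
  dimensions $39$ and $38$ are optimal among the sections of the lattices
  attaining this bound. We build such a lattice directly from $E_8^5$.
  We do not obtain a new density record.
\end{abstract}

\section{Introduction}

The \emph{center density} $\delta$ of a sphere packing is the number of
centers per unit volume when the spheres have radius $1$ \cite{splag}. In
dimensions $38$ to $43$ the largest published values are those of Dorofeev,
Sun and Wang \cite[Theorem~1]{dsw}, listed in Table~\ref{tab:results}. All six
come from extremal even unimodular lattices of rank $48$. Five are
cross-sections, in the tradition of Conway and Sloane \cite{laminated}. The
sixth, in dimension $43$, is an \emph{antipode packing} \cite{antipode} made
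of six translates of a cross-section, of the type studied by Chen et al.\
\cite{chen}.

The optimality results of \cite{dsw} concern a single translate. That paper
leaves open whether several translates do better in dimensions $40$ to $42$.
It also leaves open whether its $43$-dimensional packing, which was found by
simulated annealing, can be improved within the method. We settle both
questions for up to seven translates, with no restriction on the section or on
the shape or diameter of the cluster. In dimension $40$ we also prove a sharp
bound that assumes no ambient lattice.

These results strengthen \cite[Theorem~1]{dsw} by turning its lower bounds
into equalities within the stated classes. \emph{They do not raise any of the
six densities}, and they fall short of optimality among all antipode packings
(Section~\ref{sec:open}).

\begin{table}[ht]
  \centering\small
  \begin{tabular}{cll}
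    \toprule
    dim & $\delta$ in \cite{dsw} & proved here to be the maximum over\\
    \midrule
    $38$ & $2^{-19}3^{31/2}5^{-1}=9.48\ldots$ & sections of optimal level-$3$ lattices of rank $40$\\
    $39$ & $2^{-20}3^{16}5^{-1/2}=18.35\ldots$ & sections of optimal level-$3$ lattices of rank $40$\\
    $40$ & $2^{-20}3^{16}=41.05\ldots$ & level-$3$ packings; antipode packings with $s\le7$\\
    $41$ & $2^{-21}3^{17}=61.57\ldots$ & antipode packings with $s\le7$\\
    $42$ & $2^{-21}3^{35/2}=106.65\ldots$ & antipode packings with $s\le7$\\
    $43$ & $2^{-223/2}3^{-21}137^{43/2}=226.51\ldots$ & antipode packings with $s\le7$\\
    \bottomrule
  \end{tabular}
  \caption{Here $s$ is the number of translates. Sections carry the spheres of
  radius $\sqrt6/2$ inherited from the larger lattice.}
  \label{tab:results}
\end{table}

\paragraph{The mechanism.}
Let $\Lambda$ be even unimodular of rank $48$ and minimum $6$, and let
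$K\subset\Lambda$ be saturated of rank $k$. Put $l=48-k$. A \emph{cluster} is
a set $S\subset K^*$ of $s$ points with squared diameter $\beta<6$. Take the
points of $\Lambda$ that project onto $S$, and project them to $K^\perp$. This
gives an $l$-dimensional packing by spheres of radius $\frac12\sqrt{6-\beta}$,
with center density \cite{antipode}
\begin{equation}\label{eq:master}
  \delta(K,S)=\frac{s\,(6-\beta)^{l/2}}{2^l\sqrt{\det K}}.
\end{equation}
Every face of $S$ is orthogonal to a sublattice of $K$. If $\delta(K,S)$ is
large, then all these sublattices have small determinant at once. Their Gram
matrices are integral, and this leaves few possibilities.

\begin{theorem}\label{th:main}
  Let $K$ be an even lattice of rank $k\in\{5,6,7,8\}$ and minimum at least
  $6$, and let $S\subset K^*$ be a cluster of at most seven points. Then
  $\delta(K,S)$ is at most the entry of Table~\ref{tab:results} in dimension
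  $48-k$. For $k=6,7,8$, equality holds exactly when $s=1$ and
  $K\cong\sqrt3E_k$. For $k=5$, equality holds exactly when $K$ has a basis
  with Gram matrix
  \[
    \mathbf K=\begin{bmatrix}
      6&-1&-1&-2&-1\\-1&6&-2&-1&-1\\-1&-2&6&-1&-1\\-2&-1&-1&6&-1\\-1&-1&-1&-1&6
    \end{bmatrix}
  \]
  and $S$ is a translate of the set formed by $0$ and the dual basis.
\end{theorem}

We say that an even lattice $L$ has \emph{level $3$} if $3L^*\subset L$. A
\emph{level-$3$ packing} is a union of cosets of such an $L$ in $L^*$ whose
nonzero squared distances are even and at least $6$, with spheres of radius
$\sqrt6/2$. The $40$-dimensional lattice of \cite{dsw} is an example.

\begin{theorem}\label{th:level}
  The maximal center density of a level-$3$ packing in dimension $40$ is
  $2^{-20}3^{16}$. If a lattice $L$ attains it, then $L^*$ has minimum $10/3$
  and $30240$ minimal vectors. The least determinant of a rank-$39$ section of
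  $L$ is then $21870$, and every rank-$38$ section has determinant at least
  $54675$.
\end{theorem}

The last two determinants are those attained in \cite{dsw}.

\section{Preliminaries}

\subsection{Cross-sections}

We use two classical facts. First, if $\bar Z$ is a saturated sublattice of
$K^*$, then \cite[Ch.~1]{martinet}
\begin{equation}\label{eq:dual}
  \det(K\cap\bar Z^\perp)=\det K\cdot\det\bar Z .
\end{equation}
Second, a lattice of rank $j\le8$ and minimum at least $6$ has determinant at
least $D_j$, where
\[
  D_0,\dots,D_8=1,\ 6,\ 27,\ 108,\ 324,\ 972,\ 2187,\ 4374,\ 6561 .
\]
For $j=6,7,8$ equality holds only for $\sqrt3E_j$ \cite[Ch.~6]{martinet}. This
gives the case $s=1$ of Theorem~\ref{th:main}, as in \cite{laminated,dsw}.

\subsection{The face bound}

For $F\subset S$ let $Z_F$ be the lattice generated by $F-F$.

\begin{lemma}\label{lem:volume}
  Let $F\subset S$ have affine dimension $j\ge1$.
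  \begin{enumerate}
    \item If $F$ is affinely independent, then $\det Z_F\le(j+1)(\beta/2)^j$.
    \item If $F$ is a minimal affinely dependent set, then
      $\det Z_F\le(\beta/2)^j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Move the centroid of $F$ to $0$. On the span of $F$, the matrix
  $\sum_{u\in F}uu^{\mathsf T}$ has determinant $\det Z_F/(j+1)$ and trace
  $\frac1{j+1}\sum_{\{u,v\}}|u-v|^2\le j\beta/2$. Apply the AM--GM inequality
  to its eigenvalues.

  (2) The primitive integral affine relation on $F$ has $p$ positive and $q$
  negative coefficients, where $p+q=j+2$. This splits $F$ into affinely
  independent sets $F_+$ and $F_-$. The index of $Z_{F_+}+Z_{F_-}$ in $Z_F$ is
  the sum $w$ of the positive coefficients, and $w\ge\max(p,q)$. By (1),
  $\det Z_F\le w^{-2}\det Z_{F_+}\det Z_{F_-}\le w^{-2}pq\,(\beta/2)^j$.
\end{proof}

Put $c_k=D_k$ for $k=6,7,8$, and $c_5=\frac{3072}{36}(144/137)^{43}=727.31\ldots$.
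By \eqref{eq:master}, $\delta(K,S)$ is at least the tabulated value if and only if
\begin{equation}\label{eq:comp}
  \det K\le c_k\,s^2(1-\beta/6)^l .
\end{equation}
\emph{Through the end of Section~\ref{sec:42} we assume \eqref{eq:comp} and
$2\le s\le7$.} We must show that $(K,S)$ is the rank-$5$ pair of
Theorem~\ref{th:main}.

Let $\Delta_F=\det(K\cap Z_F^\perp)$, and let $\iota_F$ be the index of $Z_F$
in its saturation in $K^*$. Then $\iota_F^2\Delta_F=\det K\det Z_F$ by
\eqref{eq:dual}. For an affinely independent $F$ of dimension $j$, this gives
the \emph{face bound}
\begin{equation}\label{eq:face}
  D_{k-j}\le\iota_F^2\Delta_F\le T_j(\beta):=
  s^2(j+1)\,c_k(\beta/2)^j(1-\beta/6)^l\le s^2(j+1)\,m_j,
\end{equation}
where
\[
  m_j=c_k\Bigl(\frac{3j}{l+j}\Bigr)^j\Bigl(\frac l{l+j}\Bigr)^l .
\]
The function $T_j$ increases up to $\beta=6j/(l+j)$ and then decreases.
Table~\ref{tab:m} lists the constants $m_j$.

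\begin{table}[ht]
  \centering
  \begin{tabular}{ccccccc}
    \toprule
    $k$&$m_1$&$m_2$&$m_3$&$m_4$&$m_5$&$m_6$\\
    \midrule
    $5$&$18.5$&$1.84$&$0.300$&$0.0675$&$0.0192$&\\
    $6$&$56.8$&$5.77$&$0.965$&$0.222$&$0.0643$&$0.0224$\\
    $7$&$117$&$12.1$&$2.07$&$0.487$&$0.145$&$0.0511$\\
    $8$&$179$&$19.1$&$3.34$&$0.803$&$0.243$&\\
    \bottomrule
  \end{tabular}
  \caption{The constants $m_j$, rounded up.}
  \label{tab:m}
\end{table}

\section{Reduction to five cases}

\begin{proposition}\label{prop:five}
  The cluster $S$ is affinely independent, and one of the following holds:
  \[
    \begin{array}{c|ccccc}
      (k,s)&(5,5)&(5,6)&(6,6)&(6,7)&(7,7)\\ \hline
      \beta<&2/5&0.443&1/2&8/15&6/11
    \end{array}
  \]
\end{proposition}

\begin{proof}
  If $S$ is collinear, then $\det Z_S\le\beta/(s-1)^2\le4\beta/s^2$. Hence
  $D_{k-1}\le8m_1$, contrary to Table~\ref{tab:m}.

  Suppose that $S$ is affinely dependent but not collinear. Then some
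  $F\subset S$ of dimension $j\in\{2,3,4,5\}$ has $\det Z_F\le(\beta/2)^j$.
  Indeed, if $S$ contains three collinear points, they generate a lattice of
  determinant at most $\beta/4$, and adding a point off their line gives
  determinant at most $\beta^2/4$. Otherwise use Lemma~\ref{lem:volume}(2).
  It follows that $D_{k-j}\le49m_j$, which Table~\ref{tab:m} excludes in
  every case.

  So $S$ is a simplex. The face bound with $j=2$ excludes $s=3$, and also
  $(k,s)=(5,4)$. With $j=3$ it excludes $4\le s\le k-1$ for $k=6,7,8$. This
  leaves the five listed pairs. The bounds on $\beta$ follow from
  \eqref{eq:comp} and $\det K\ge D_k$.
\end{proof}

Write $S=\{u_1,\dots,u_s\}$ and $K_0=K\cap Z_S^\perp$. In each case we shall
find that $\iota_S=1$. Then there are $x_i\in K$ with
$\ip{x_i}{u_j-u_h}=\delta_{ij}-\delta_{ih}$, unique modulo $K_0$, and their
sum lies in $K_0$. For a nonempty face $F$, the lattice $K\cap Z_F^\perp$ is
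spanned by $K_0$ and the $x_i$ with $u_i\notin F$. So \eqref{eq:face} bounds
Gram determinants of these vectors.

Let $\bar x_i$ be the projection of $x_i$ orthogonally to $K_0$, and put
\[
  d_i=|\bar x_i|^2,\qquad g_{ij}=-\ip{\bar x_i}{\bar x_j},
  \qquad\text{so that}\quad \sum_{j\ne i}g_{ij}=d_i .
\]
This is the classical correspondence between simplices and electrical networks
\cite{fiedler}: the $g_{ij}$ are conductances, possibly negative, and the
$|u_i-u_j|^2$ are effective resistances. If $y$ is a real combination of the
$\bar x_h$ with $h\ne i,j$, then $\ip{\bar x_i-\bar x_j+y}{u_i-u_j}=2$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:width}
  \beta\ge\frac4{|\bar x_i-\bar x_j+y|^2},\qquad\text{and for $y\ne0$,}\qquad
  \beta\ge\frac4{|\bar x_i-\bar x_j|^2-\ip{\bar x_i-\bar x_j}y^2/|y|^2}.
\end{equation}

If $s=k$, write $K_0=\Z x_0$, $N=|x_0|^2$ and $a_i=\ip{x_i}{x_0}$, and choose
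$x_i$ so that $|a_i|\le N/2$. Then
\begin{equation}\label{eq:cong}
  Nd_i=N|x_i|^2-a_i^2,\qquad g_{ij}\equiv a_ia_j/N \pmod 1,\qquad
  \textstyle\sum_i a_i\equiv0\pmod N .
\end{equation}

If $s=k+1$, then $\bar x_i=x_i$, the $d_i$ are even and at least $6$, and the
$g_{ij}$ are integers. We then write $\Delta_{ij\cdots}$ for the Gram
determinant of $x_i,x_j,\dots$. For $h\ge3$ we abbreviate $b_h=g_{1h}$ and
$b'_h=g_{2h}$, so that $\sum_h(b_h+b_h')=|x_1+x_2|^2$. When
$d_1=d_2=d_h=6$,
\begin{equation}\label{eq:triple}
  \Delta_{12h}=216-6(g_{12}^2+b_h^2+b_h'^2)-2g_{12}b_hb_h' .
\end{equation}

\section{Dimension 43}

\subsection{Five translates}

Here $\iota_S^2N\le T_4(2/5)<7.5$, so $\iota_S=1$ and $N=6$. The face bound
with $j=3$ gives $6|x_i|^2-a_i^2\le30$, which forces $a_i=\pm3$ for all five
$i$. Their sum is odd, contradicting \eqref{eq:cong}.

\subsection{Six translates}

Since $T_5(0.443)<3.1$ and $T_4(0.443)<11.7$, we have $\iota_S=1$ and
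$d_i\le10$. The face bound with $j=3$ gives $\Delta_{ij}\le43$. By
\eqref{eq:width}, $|x_i-x_j|^2\ge10$.

Suppose that $d_i\in\{8,10\}$. Some $j$ satisfies
$(10-d_i-d_j)/2\le g_{ij}\le d_i/5$. For each $d_j\in\{6,8,10\}$ this gives
$\Delta_{ij}=d_id_j-g_{ij}^2\ge44$, a contradiction. Hence every $d_i$ equals
$6$, and $-1\le g_{ij}\le3$. We now use $\Delta_{12h}\le T_2(\beta)$, where
$T_2$ decreases for $\beta\ge4/15$ and
\[
  T_2(1/3)<187,\qquad T_2(24/71)<185.5,\qquad T_2(2/5)<161.8 .
\]
Number the vertices so that $g_{12}$ is the least conductance.

\emph{Case $g_{12}=-1$.} Then $\beta\ge2/5$. If $|b_h-b_h'|\ge3$, then
\eqref{eq:width} with $y=x_h$ gives $\beta\ge8/17>0.443$. So
$|b_h-b'_h|\le2$ for all $h$. The four sums $b_h+b_h'$ total $14$, so one of
them is at most $3$. For that $h$, \eqref{eq:triple} gives
$\Delta_{12h}\ge184>T_2(2/5)$.

\emph{Case $g_{12}=0$.} Then $\beta\ge1/3$, and the four sums total $12$. A
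sum of at most $2$ gives $\Delta_{12h}\ge192$, so every sum equals $3$. If
$\{b_h,b_h'\}=\{1,2\}$ for some $h$, then $\Delta_{12h}=186$, whereas $y=x_h$
gives $\beta\ge24/71$. Otherwise both $(3,0)$ and $(0,3)$ occur, say at $h$
and $h'$. The vector $y=x_h-x_{h'}$ has norm at most $18$ and inner product
$\pm6$ with $x_1-x_2$, so $\beta\ge2/5$. But $\Delta_{12h}=162$. Both
alternatives violate the face bound.

\emph{Case $g_{12}\ge1$.} Each vertex has five positive integral conductances
with sum $6$. So $g_{ij}=2$ on a perfect matching and $g_{ij}=1$ elsewhere.
After renumbering, $x_1,\dots,x_5$ is a basis of $K$ with Gram matrix
$\mathbf K$, and $u_1-u_6,\dots,u_5-u_6$ is its dual basis. Here $\det K=3072$
and $\beta=7/24$, so \eqref{eq:comp} is an equality. This proves
Theorem~\ref{th:main} for $k=5$.

\section{Dimensions 42 and 41}\label{sec:42}

\subsection{Simplices in a hyperplane}

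Let $k=s\in\{6,7\}$. The face bound for $S$ gives $\iota_S^2N<18$, so
$\iota_S=1$. For facets it gives $Nd_i\le42$. By \eqref{eq:cong}, the
possibilities are
\[
  N=6:\ d_i\in\{\tfrac92,\tfrac{16}3,\tfrac{35}6,6,\tfrac{13}2\};\quad
  N=8:\ d_i\in\{4,\tfrac{39}8\};\quad
  N=10:\ d_i=\tfrac72;\quad N\ge12:\ d_i\le3 .
\]
Faces of codimension two and \eqref{eq:width} give, for all $i\ne j$,
\begin{equation}\label{eq:hyper}
  \Delta:=N(d_id_j-g_{ij}^2)\le U,\qquad d_i+d_j+2g_{ij}>w,
\end{equation}
where $(U,w)=(138,8)$ for $k=6$ and $(U,w)=(119,22/3)$ for $k=7$. Choose $i$
with $d_i$ maximal, and then $j$ with $g:=g_{ij}\le d_i/5$.

\begin{itemize}
  \item If $N\ge12$, then $d_i+d_j+2g\le7.2<w$.
  \item If $N=10$, then $g\in\frac12+\Z$. The second inequality in
    \eqref{eq:hyper} forces $k=7$ and $g=\frac12$, so $\Delta=120>U$.
  \item If $N=8$ and $d_i=4$, then $g\in\Z$. In the same way $k=7$ and $g=0$,
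    so $\Delta=128>U$.
  \item If $N=8$ and $d_i=39/8$, then $|g|<5/4$, so
    $\Delta>8(\frac{39}2-\frac{25}{16})>U$.
\end{itemize}

So $N=6$. Since $|d_i-d_j|\le2$, we have
\[
  \Delta\ge6\Bigl(\frac{9d_i}2-\frac{d_i^2}{25}\Bigr)\quad\text{if }g\ge0,\qquad
  \Delta>6\Bigl(\frac w2(d_i+d_j)-\frac{w^2}4-1\Bigr)\quad\text{if }g<0 .
\]
Both bounds exceed $U$ if $k=7$ and $d_i\ge16/3$, or if $k=6$ and
$d_i\ge35/6$.

Suppose that $k=6$ and $d_i=16/3$. Then every $|a_h|$ is $2$ or $3$, and by
\eqref{eq:cong} at least two of them equal $2$. Apply \eqref{eq:hyper} to the
pairs $(i,h)$. It gives $g_{ih}\ge7/3$ when $|a_h|=2$, and $g_{ih}\ge1$ when
$|a_h|=3$. Thus $d_i\ge7/3+4$, a contradiction.

There remains the case where every $d_h$ is $9/2$ and every conductance lies
in $\frac12+\Z$. Then $|g|=\frac12$ and $\Delta=120$, so $k=6$. By
\eqref{eq:hyper} and $\Delta\ge D_3$, every conductance is $\frac12$ or
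$\frac32$. Those equal to $\frac32$ form a $2$-regular graph, that is, a
hexagon or two triangles. The Gram matrix of the $\bar x_h$ has nonzero
eigenvalues $4,4,6,6,7$ in the first case and $3,6,6,6,6$ in the second. Hence
$\det K$ is $4032$ or $3888$. Opposite vertices of the hexagon, and vertices
of different triangles, are at squared distance
\[
  \tfrac23\cdot\tfrac17+\tfrac43\cdot\tfrac14=\tfrac37
  \qquad\text{and}\qquad
  \tfrac23\cdot\tfrac13+\tfrac43\cdot\tfrac16=\tfrac49
\]
respectively. So $\beta\ge3/7$, and the right side of \eqref{eq:comp} is less
than $3510$. This is a contradiction.

\subsection{Seven translates in dimension 42}

Let $(k,s)=(6,7)$, so that $\beta<8/15$. The face bound gives $\iota_S\le2$.
Suppose that $\iota_S=2$. Then $K^*$ contains half of a signed sum of an even
number of the $u_i$, with equally many signs of each kind, that is not in
$Z_S$. These vertices lie in a facet $F$, since $7$ is odd. Then
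$\iota_F^2\Delta_F\ge24>294\,m_5$, which is impossible. Hence $\iota_S=1$,
and \eqref{eq:face} gives
\begin{equation}\label{eq:seven}
  d_i\le18,\qquad\Delta_{ij}\le54,\qquad\Delta_{ijh}\le189 .
\end{equation}
We shall also use the following values, each in the range where the function
is decreasing:
\[
  T_3(1/2)<174,\qquad T_3(18/35)<169.2,\qquad T_2(2/5)<710,\qquad T_2(1/2)<521 .
\]

\emph{Step 1: every $d_i$ is at most $8$.} Projecting $u_i-u_j$ onto the span
of $x_i$ and $x_j$ gives
\[
  \beta\ge(d_i+d_j-2g_{ij})/\Delta_{ij}.
\]
Suppose that $d_1\ge10$. Then $g_{1j}^2\ge6d_1-54$ for all $j$, and in
particular $|g_{1j}|\ge3$. These six numbers sum to $d_1\le18$, so one of them
is negative. For a negative $g_{1j}$, the displayed inequality and
$\Delta_{1j}\le54$ leave only $(d_1,d_j,g_{1j})=(10,6,-3)$. The sum can equal
$10$ only if this happens twice, say for $j=2,3$. Put $g=g_{23}\in[-3,3]$.
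Then $\Delta_{123}=252-10g^2-18g\le189$ forces $g\ge2$. So
$|x_1-x_2-x_3|^2\le6$, and \eqref{eq:width} gives $\beta\ge2/3$, a
contradiction.

By \eqref{eq:width} we always have $|x_i-x_j|^2\ge8$. Call a pair \emph{tight}
if equality holds. If $\{1,2\}$ is tight, then $\beta\ge1/2$, so all triple
determinants are below $174$. Moreover, \eqref{eq:width} with $y=x_h$ shows
that $|b_h-b_h'|\le1$ for all $h$.

\emph{Step 2: every $d_i$ equals $6$.} Suppose that $d_1=8$, and first that
$\{1,2\}$ is tight. The five sums $b_h+b_h'$ total at most $24$, so some $h$
has $b:=b_h\le2$ and $b':=b_h'\le2$. Also $b\ge-d_h/2$ and
$b'\ge(8-d_2-d_h)/2$. According as $d_2=8$ or $d_2=6$, we get
\[
  \Delta_{12h}=48d_h-8(b^2-bb'+b'^2)\ge216\quad\text{or}\quad
  \Delta_{12h}=39d_h-(6b^2-6bb'+8b'^2)\ge184 .
\]
Both are too large.

So vertex $1$ lies in no tight pair. Let $J=\{j:g_{1j}\le2\}$. By
\eqref{eq:seven}, each $j\in J$ has $d_j=6$, and hence $|g_{1j}|\le2$. If
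$j,h\in J$ and $|g_{jh}|\le2$, then $\Delta_{1jh}\ge288-48-32-16=192$.
Therefore $g_{jh}=3$ for all distinct $j,h\in J$. Three such vectors would sum
to zero, so $|J|\le2$. Now $\sum_jg_{1j}=8$ forces $J=\{j,h\}$ with
$g_{1j}=g_{1h}=-2$. Then $|x_1-x_j-x_h|^2=6$, and again $\beta\ge2/3$.

\emph{Step 3: no pair is tight.} Suppose that $g_{12}=-2$. Then
\[
  \Delta_{12h}=192-2(b_h+b_h')^2-4(b_h-b_h')^2 .
\]
If $b_h=b_h'$, this forces $|b_h|\ge2$. If $b_h-b'_h=\pm1$, then some $h'$ has
the opposite difference, because the differences sum to $0$. Taking
$y=x_h-x_{h'}$ gives $\beta\ge18/35$, so $\Delta_{12h}<170$ and
$|b_h+b_h'|\ge5$. Thus every sum $b_h+b_h'$ lies in $\{-4,4,5,6\}$. The sums
total $16$, so exactly one is $-4$, say that for $h=3$.

All three pairs in $\{1,2,3\}$ are now tight, and $\Delta_{123}=160$. Applying
the preceding paragraph to each pair shows that $g_{ih}\in\{2,3\}$ for
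$i\le3<h$. These twelve numbers total $|x_1+x_2+x_3|^2=30$. So for some $h$
they are $(2,2,2)$ or a permutation of $(2,2,3)$. The projection of this $x_h$
onto the span of $x_1,x_2,x_3$ has norm at most $9/5$. Hence
$\Delta_{123h}\ge672>T_2(1/2)$, a contradiction.

\emph{Step 4: conclusion.} Now $-1\le g_{ij}\le3$. Call an edge \emph{light}
if $g_{ij}\le1$. By \eqref{eq:triple}, a light triangle has determinant at
least $196$, so there is none. Four vertices with no light edge among them
would have a sum of norm at most $0$. Hence each vertex lies on at most three
light edges. Its conductances sum to $6$, so it lies on at least two. Since
there are seven vertices, some vertex lies on exactly two. We may therefore
assume that
\[
  g_{12}=g_{13}=-1,\qquad g_{1h}=2\quad(h\ge4),\qquad g_{23}\ge2 .
\]
In particular $\beta\ge2/5$. If $g_{23}=3$, then \eqref{eq:width} with $y=x_3$
gives $\beta\ge6/11>8/15$. So $g_{23}=2$. The four sums
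$\sigma_h=g_{2h}+g_{3h}$ total $10$, so some $h$ has $-2\le\sigma_h\le2$. For
this $h$ we have $|g_{2h}-g_{3h}|\le\sigma_h+2$, and therefore
\[
  \Delta_{123h}=928-24\sigma_h^2+32\sigma_h-11(g_{2h}-g_{3h})^2\ge720>T_2(2/5).
\]
This contradiction completes the proof of Theorem~\ref{th:main}. \qed

\section{Dimensions 40, 39 and 38: level three}

\subsection{The upper bound}

We combine the theta series method for modular lattices \cite{quebbemann} with
the positivity argument of the linear programming bound \cite{cohnelkies}. Put
$q=e^{2\pi iz}$ and
\[
  a=\sum_{m,n\in\Z}q^{m^2+mn+n^2},\qquad
  B=\frac{\eta(z)^9}{\eta(3z)^3},\qquad C=\frac{\eta(3z)^9}{\eta(z)^3},\qquad
  t=\frac CB .
\]
The seven-dimensional space $M_{20}(\Gamma_0(3))$ has the basis $a^2B^6t^j$,
$0\le j\le6$. It contains the theta series of every even lattice of rank $40$
and level $3$. The transformation laws of $a$ and $\eta$ give
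\[
  a\bigl(\tfrac{-1}{3z}\bigr)=\tfrac{\sqrt3z}{i}\,a(z),\qquad
  B\bigl(\tfrac{-1}{3z}\bigr)=\bigl(\tfrac{\sqrt3z}i\bigr)^3\,27C(z),\qquad
  C\bigl(\tfrac{-1}{3z}\bigr)=\bigl(\tfrac{\sqrt3z}i\bigr)^3\,\tfrac{B(z)}{27}.
\]
Expanding the products gives $t=q+12q^2+90q^3+508q^4+\cdots$ and
\begin{align}
  q&=t-12t^2+198t^3-3748t^4+\cdots,\label{eq:q}\\
  (a^2B^6)^{-1}&=1+42t+495t^2+1500t^3+495t^4+378t^5+\cdots.\label{eq:X}
\end{align}

Let $P$ be a level-$3$ packing in $\mathbb R^{40}$, made of $s$ distinct
cosets $v_i+L$. Put $V=\sqrt{\det L}/s$, so that $\delta(P)=(3/2)^{20}/V$.
Define
\[
  \Theta=\frac1s\sum_{i,j}\ \sum_{x\in v_i-v_j+L}q^{|x|^2/2},\qquad
  \Theta^*=\sum_{y\in L^*}\Bigl|\frac1s\sum_je^{2\pi i\ip y{v_j}}\Bigr|^2q^{3|y|^2/2}
  =1+\sum_{m\ge1}N_mq^m .
\]
All the $N_m$ are nonnegative. For $v=v_i-v_j\notin L$, the lattice $L+\Z v$
is even of level $3$, and the theta series of $v+L$ is
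$(\Theta_{L+\Z v}-\Theta_L)/2$. Hence $\Theta=a^2B^6\sum_{j=0}^6\xi_jt^j$ for
some numbers $\xi_j$. Since $\Theta=1+O(q^3)$, equation \eqref{eq:X} gives
$(\xi_0,\xi_1,\xi_2)=(1,42,495)$.

Poisson summation reads $\Theta(-1/3z)=(3z/i)^{20}V^{-1}\Theta^*(z)$. Thus
\begin{equation}\label{eq:poisson}
  \frac{\Theta^*}{a^2B^6}=\frac V{3^{10}}\sum_{j=0}^6 27^{\,6-2j}\xi_j\,t^{6-j}.
\end{equation}
Comparing coefficients of $t^4$, by means of \eqref{eq:q} and \eqref{eq:X},
gives
\[
  495+128N_1+27N_2+6N_3+N_4=495\cdot\frac V{81}.
\]
Therefore $V\ge81$, which is the bound of Theorem~\ref{th:level}.

If $V=81$, then $N_1=\dots=N_4=0$. The coefficient of $t^5$ in
\eqref{eq:poisson} then gives $378+N_5=378\cdot81$, so $N_5=30240$. For a
lattice $P=L$, this says that $L^*$ has minimum $10/3$, attained $30240$
times. By \eqref{eq:dual}, the least determinant of a rank-$39$ section is
$3^8\cdot\frac{10}3=21870$. A rank-$2$ sublattice of $L^*$ has determinant at
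least $\frac34(\frac{10}3)^2=\frac{25}3$, so a rank-$38$ section has
determinant at least $3^8\cdot\frac{25}3=54675$.

\subsection{A lattice attaining the bound}

The bound is attained in \cite{dsw} by a section of $P_{48p}$. The following
construction needs no $48$-dimensional lattice and no computation. It consists
of neighbor steps in the sense of Kneser, followed by one parity check.

Realize $E=E_8$ as a left module over the Hurwitz quaternions
\cite[Ch.~2]{splag}. Let $\omega$ be a unit of order $3$, and put
$\theta=\omega-\bar\omega$ and $A=(1+i)E$. Then $\theta E\cong\sqrt3E_8$ has
index $81$ in $E$, and $A\cong\sqrt2E_8$ has index $16$. The action of
$\omega$ makes $E/A$ a plane over $\mathbb F_4$. Choose a linear map $\rho$ of
order $5$ that permutes its five lines cyclically, and set
\[
  M_0=\Bigl\{(x_0,\dots,x_4)\in E^5:\ \sum_p\rho^p(x_p+A)=0\Bigr\}.
\]
Since $A^5\subset M_0$, we have $M_0^*\subset(A/2)^5$. The lattice $A/2$ has
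integral norms and minimum $1$. So the norm modulo $2$ makes $M_0^*/M_0$ a
nondegenerate quadratic space of dimension $8$ over $\mathbb F_2$. Its subspace
$E^5/M_0$ is totally singular of dimension $4$, and therefore has a totally
singular complement $M/M_0$. The lattice $M$ is even and unimodular, and
$M\cap E^5=M_0$. Define
\[
  L=\Bigl\{x\in M:\ \sum_p2x_p\in\theta E\Bigr\}.
\]

\begin{proposition}
  The lattice $L$ is even, of level $3$, of determinant $3^8$, and of minimum
  at least $6$.
\end{proposition}

\begin{proof}
  Over the $3$-adic integers, $M$ equals $E^5$ and $L$ is defined by
  $\sum x_p\in\theta E$. So $[M:L]=81$ and $\det L=3^8$. The $3$-adic dual of
  $L$ lies in $(\theta E/3)^5$, and hence $3L^*\subset L$.

  Each factor $E$ maps onto $E^5/M_0$. A vector of $M_0^*$ with one coordinate
  in $E$ therefore lies in $E^5$. Consequently every vector of $L$ outside
  $E^5$ has five nonzero coordinates in $A/2$, and so has norm at least $5$.

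  It remains to exclude norms $2$ and $4$ in $L\cap E^5$. If such a vector has
  a single nonzero coordinate, that coordinate lies in $\theta E$ and has norm
  at least $6$. Otherwise it has roots $r$ and $-r'$ in two positions
  $p\ne p'$, with $r\equiv r'\pmod{\theta E}$. Distinct congruent roots have
  inner product at most $-1$, so a class contains at most three roots. In the
  class of $r$ these are $r$, $\omega r$ and $\omega^2r$. Thus $r$ and $r'$
  span the same line of $E/A$. The maps $\rho^p$ and $\rho^{p'}$ send this
  line to different lines, so the vector is not in $M_0$.
\end{proof}

This completes the proof of Theorem~\ref{th:level}.

\section{Open problems}\label{sec:open}

The statement one would most like to decide is Theorem~\ref{th:main} with no
bound on $s$. We have neither proved nor disproved it. A proof would have to be
quite precise already at $s=8$. The lattice $K=2E_7^*$ is even, of minimum $6$
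and determinant $8192$, and its dual contains a regular simplex of eight points
with $\beta=1/2$. For this pair \eqref{eq:master} gives $60.4\ldots$ in
dimension $41$, within two percent of $61.57\ldots$.

Our results do restrict where denser packings can be found. A denser antipode
packing in dimensions $40$ to $43$ needs at least eight translates. An even
lattice of rank $40$ and minimum $6$ with determinant below $3^8$ cannot have
level $3$. A denser section in dimension $39$ or $38$ cannot lie in a level-$3$
lattice of rank $40$, minimum $6$ and determinant $3^8$.

\end{document}
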